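\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\at}{{\rm at}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\inn}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Fixed Point Analysis for Degenerate Ground States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a finite dimensional atom be coupled linearly to massless bosons, and
suppose that the degeneracy of its ground state is lifted at second order.
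Hasler and Lange proved by operator theoretic renormalization that the ground
state energy and projection are then analytic in a cone of small coupling
constants. We give a short, self-contained proof of their theorem, under a
weaker infrared condition. The renormalization analysis is replaced by one
application of the contraction principle in a weighted $L^1$ space of integral
kernels.
\end{abstract}

\section{Introduction}

When an atom is coupled to a field of massless bosons, its ground state energy
lies at the edge of the continuous spectrum. Existence of a ground state can be
shown by compactness arguments \cite{Ger00}. Analytic dependence on the coupling
constant is harder to obtain, because regular perturbation theory does not
apply. For a non degenerate atomic ground state it was proved in
\cite{GriHas09,HasHer11} by the operator theoretic renormalization of
\cite{BFS98,BCFS03}, and in \cite{BDH19} by a multiscale analysis. Analyticity
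of the energy has also been derived from cluster expansions
\cite{Abd11,AbdHas12}. Hasler and Lange extended the renormalization method to
degeneracies which are lifted at second order \cite{HasLan18}, see also
\cite{Lan18}, and to degeneracies which are protected by a symmetry
\cite{HasLan22}.

This paper gives a new proof of the main theorem of \cite{HasLan18}. As far as
we know, the original proof is the only one in the literature. It performs two
smooth Feshbach maps, estimates the normal ordered expansion of each, and then
invokes the infinite renormalization iteration of \cite{GriHas09} on a family of
annular sectors. We need none of these steps. Apart from the standard bounds on
creation and annihilation operators, our tools are the contraction principle,
the Neumann series, dominated convergence and the spectral theorem.

Several of the ideas come from other contexts. We use an exponential ansatz for
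the eigenvector, as Kirkwood and Thomas did for quantum spin systems
\cite{KirTho83}. Datta and Kennedy solved the resulting equation by a
contraction argument \cite{DatKen02}. Closest to our method is the work of
Yarotsky on gapped lattice systems \cite{Yar04}, reviewed in
\cite[Section 2]{Yar04b}, where the Hamiltonian conjugated by the exponential is
a relatively bounded perturbation of the free one in an $\ell^1$ norm. The same
conjugation, together with a linear equation for the left eigenvector, underlies
the coupled cluster method; see \cite{BisEme02} for a single boson mode. We work
in a version of the Bargmann representation \cite{Bar61}, and norms with product
weights were used for a spin boson model in \cite{AMRZ07}. Our contribution is to
show that, with suitable weights, this scheme needs no spectral gap, accommodates
the degeneracy, and yields an eigenvector in Fock space by duality.

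\section{Model and Statement of Results}

The Hilbert space is $\HH=\C^N\otimes\mathcal F$, where $\mathcal F$ is the
symmetric Fock space over $L^2(\R^3\times\Z_2)$ with vacuum $\Omega$. Scalar
products are linear in the second argument, and $|\cdot|$ denotes both the
Euclidean norm on $\C^N$ and the operator norm on $\LL(\C^N)$. For
$k\in\R^3\times\Z_2$ let $\omega(k)$ be the length of its component in $\R^3$.
The symbol $\int dk$ includes the sum over $\Z_2$.

Let $H_\at\in\LL(\C^N)$ be self adjoint, and let
$G:\R^3\times\Z_2\to\LL(\C^N)$ be measurable. We put $f:=\omega^{-1/2}G$ and
assume
\begin{equation}\label{eq:ir}
\int\big(1+\omega(k)^{-2}\big)\,|f(k)|^2\,dk<\infty .
\end{equation}
For $g\in\C$ the Hamiltonian is
\begin{equation}\label{eq:ham}
H_g:=H_\at+H_f+g\big(a^*(f)+a(f)\big),
\end{equation}
with domain $D(H_f)$. Here $H_f$ is the free field energy,
$a^*(f)=\int f(k)a^*(k)\,dk$ and $a(f)=\int f(k)^*a(k)\,dk$.
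Appendix~\ref{sec:app} recalls the definitions and the identity
$H_{\bar g}^*=H_g$.

Write $\epsilon_\at$ for the lowest eigenvalue of $H_\at$ and $P_\at$ for its
eigenprojection. Formal second order perturbation theory leads to the self
adjoint matrix
\[
Z_\at:=-\int P_\at f(k)^*\big(H_\at-\epsilon_\at+\omega(k)\big)^{-1}
f(k)P_\at\,dk\ \upharpoonright\ran P_\at .
\]
Finally, let $D_r:=\{g\in\C:|g|<r\}$ and
\[
S_{\delta_0}:=\{0\}\cup\{g\neq0:\ |\arg g|<\delta_0\ \text{ or }\
|\arg(-g)|<\delta_0\}.
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:ir}, and suppose that the lowest eigenvalue
$\epsilon^{(2)}_\at$ of $Z_\at$ is simple, with normalized eigenvector
$\varphi$. Given $0<\delta_0<\pi/2$, there is a $g_0>0$ with the following
property. For $g\in S_{\delta_0}\cap D_{g_0}$ there are $E_g\in\C$ and
$\psi_g\in D(H_f)$ with $H_g\psi_g=E_g\psi_g$,
$\inn{\psi_{\bar g},\psi_g}\neq0$ and $\psi_0=\varphi\otimes\Omega$, such that:
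\begin{itemize}
\item[(i)] $E_g=\epsilon_\at+g^2\epsilon^{(2)}_\at+o(|g|^2)$ as $g\to0$.
\item[(ii)] $E_g$, $\psi_g$ and the eigenprojection
$\Pi_g:=\psi_g\inn{\psi_{\bar g},\,\cdot\,}/\inn{\psi_{\bar g},\psi_g}$
are norm continuous on $S_{\delta_0}\cap D_{g_0}$ and analytic in its interior.
\item[(iii)] For $g\neq0$ the eigenvalue $E_g$ is algebraically simple.
\item[(iv)] For real $g$ we have $E_g=\inf\sigma(H_g)$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Theorem 2.1]{HasLan18} it is assumed that
$\int(1+\omega^{-3-2\mu})|G|^2dk<\infty$ for some $\mu>0$. This implies
\eqref{eq:ir}, because $\omega^{-1}+\omega^{-3}\le2(1+\omega^{-3-2\mu})$. Thus
Theorem~\ref{thm:main} contains that theorem, and it covers $\mu=0$ as well.
\end{remark}

Let us explain the idea of the proof. We regard a vector in Fock space as the
sequence of coefficients of a power series. Then $a^*(f)$ becomes a
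multiplication operator, while $H_f$ and $a(f)$ become first order differential
operators. In a weighted $L^1$ norm the power series form a Banach algebra, and
the annihilation operator is bounded by a small multiple of $H_f$, with no
additive constant. We look for an eigenvector $e^\theta\eta$, with $\theta$
scalar and $\eta$ close to $\varphi$. After division by $e^\theta$ the eigenvalue
equation is quadratic, and it contains $\theta$ only through its derivatives. If
we take $H_f\theta$ as the unknown, no small denominator remains and the
equation can be solved by iteration.

The solution is obtained in a space larger than $\HH$. However, the linearized
equation also gives a left eigenvector, that is, a bounded functional on this
larger space. Its restriction to $\HH$ is bounded, and so defines an eigenvector
of $H_g^*=H_{\bar g}$.

Section~\ref{sec:alg} introduces the Banach algebras. In
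Section~\ref{sec:init} an explicit transformation makes $Z_\at$ appear in the
leading part of the operator. Section~\ref{sec:fix} contains the fixed point
argument, and in Section~\ref{sec:proof} we return to Fock space and prove
Theorem~\ref{thm:main}.

\section{Banach Algebras of Integral Kernels}\label{sec:alg}

From now on the hypotheses of Theorem~\ref{thm:main} are in force. Subtracting a
constant, we take $\epsilon_\at=0$. We abbreviate
\[
P:=P_\at,\quad \overline P:=1-P,\quad Z:=Z_\at P,\quad
\zeta:=\epsilon^{(2)}_\at,\quad Q:=1-\varphi\varphi^* .
\]
The matrices $H_\at$ and $Z-\zeta P$ are nonnegative, their product is zero, and
their common kernel is $\C\varphi$. Let $\gamma\in(0,1]$ be a lower bound for
their nonzero eigenvalues, and set
\[
c:=\frac{3}{\gamma\cos\delta_0},\qquad p(k):=|f(k)|+e^{-\omega(k)} .
\]
We use the two strictly positive weights
\[
h_0:=\frac{5c\,p}{\omega},\qquad h_1:=\Big(1+\frac1\omega\Big)h_0 .
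\]
By \eqref{eq:ir},
\begin{equation}\label{eq:weights}
\int h_0^2\,dk<\infty,\qquad \int p\,h_1\,dk<\infty .
\end{equation}

By a \emph{sequence} we mean $v=(v_n)_{n\ge0}$, where $v_n$ is a symmetric
measurable function on $(\R^3\times\Z_2)^n$, modulo null sets. Its values may be
scalars, vectors in $\C^N$, or matrices in $\LL(\C^N)$. A constant $x$ is
identified with $(x,0,0,\dots)$. For $j=0,1$ put
\[
\|v\|_j:=\sum_{n=0}^\infty\int|v_n(k_1,\dots,k_n)|\prod_{i=1}^nh_j(k_i)\,dk_i ,
\]
so that $\|v\|_0\le\|v\|_1$. With $\Sym$ denoting the average over all
permutations of the variables, define
\begin{align*}
(uv)_n&:=\sum_{m=0}^n\Sym(u_m\otimes v_{n-m}),&
(H_fv)_n&:=\sum_{i=1}^n\omega(k_i)\,v_n,\\
(\partial_kv)_n&:=(n+1)\,v_{n+1}(k,\cdot\,),&
Av&:=\int f(k)^*\,\partial_kv\,dk .
\end{align*}
The product is defined whenever the values can be multiplied. It is associative,
and scalar sequences commute with all others. Note that $As$ is matrix valued if
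$s$ is scalar.

Let $\cA_j$ and $\cD_j$ be the Banach spaces of sequences with finite norm
$\|v\|_j$ and $\|v\|_j+\|H_fv\|_j$, respectively. We use the same symbols for all
three kinds of values. Unless stated otherwise, operators and functionals act on
vector valued sequences, and scalar or matrix valued sequences act on these by
multiplication. The matrix valued sequence $F:=(0,f,0,\dots)$ lies in $\cA_1$ by
\eqref{eq:weights}. For $\lambda\in\C$ let
\[
K_\lambda:=H_\at+H_f+A+\lambda F .
\]

\begin{lemma}\label{lem:alg}
Let $j\in\{0,1\}$.
\begin{itemize}
\item[(a)] We have $\|uv\|_j\le\|u\|_j\|v\|_j$. The operators $H_f$ and, for
almost every $k$, $\partial_k$ obey the Leibniz rule. Hence the scalar and the
matrix valued versions of $\cA_j$ and $\cD_j$ are Banach algebras.
\item[(b)] If $\|H_fv\|_j<\infty$, then $Av$ is well defined and
\begin{equation}\label{eq:A}
\|Av\|_j\le\int p(k)\,\|\partial_kv\|_j\,dk\le\frac1{5c}\|H_fv\|_j .
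\end{equation}
In particular, $K_\lambda:\cD_j\to\cA_j$ is bounded.
\item[(c)] If $v_0=0$, then $\|v\|_0\le\|H_fv\|_1$.
\item[(d)] For scalar $s\in\cD_0$ and vector valued $v\in\cD_0$,
\begin{align}
K_\lambda(sv)&=sK_\lambda v+(H_fs+As)\,v,\label{eq:leib}\\
e^{-s}K_\lambda(e^sv)&=K_\lambda v+(H_fs+As)\,v.\label{eq:exp}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
(a) The inequality holds because the weight is symmetric and factorizes. The
Leibniz rule for $H_f$ holds because the energy is additive. For $\partial_k$ it
is the identity
\begin{align*}
n\Sym(u_m\otimes v_{n-m})(k,\cdot\,)
&=m\Sym\big(u_m(k,\cdot\,)\otimes v_{n-m}\big)\\
&\quad+(n-m)\Sym\big(u_m\otimes v_{n-m}(k,\cdot\,)\big),
\end{align*}
obtained by sorting the permutations according to the factor that receives $k$.

(b) By the symmetry of $v_n$ and Tonelli's theorem,
\[
\|H_fv\|_j=\int\omega(k)h_j(k)\,\|\partial_kv\|_j\,dk .
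\]
Now use $|f|\le p\le\omega h_j/(5c)$.

(c) For $n\ge1$ we have
$1\le\big(\sum_i\omega(k_i)\big)\prod_i\big(1+\omega(k_i)^{-1}\big)$.

(d) The Leibniz rule gives \eqref{eq:leib}, and also
$(H_f+A)s^n=ns^{n-1}(H_fs+As)$. The exponential series converges in $\cD_0$, so
$(H_f+A)e^s=e^s(H_fs+As)$. Inserting $e^s$ for $s$ in \eqref{eq:leib} gives
\eqref{eq:exp}.
\end{proof}

The next proposition relates $K_\lambda$ to the Hamiltonian.

\begin{proposition}[Embedding of Fock Space]\label{prop:J}
The formula $(J_g\Psi)_n:=g^n\Psi_n/\sqrt{n!}$ defines an entire function
$g\mapsto J_g\in\LL(\HH,\cA_0)$. The operator $J_g$ is injective for $g\ne0$. It
maps $D(H_f)$ into $\cD_0$, and
\begin{equation}\label{eq:inter}
J_gH_g\Psi=K_{g^2}J_g\Psi,\qquad\Psi\in D(H_f).
\end{equation}
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality, the coefficient of $g^n$ in $J_g$ has norm at
most $\|h_0\|_{L^2}^n/\sqrt{n!}$. Hence $J_g$ is entire. Injectivity for
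$g\neq0$ is clear, and $J_g$ commutes with $H_\at$ and $H_f$. By
\eqref{eq:field} we have $(a^*(f)\Psi)_n=\sqrt n\,(F\Psi)_n$ and
$(a(f)\Psi)_n=(A\Psi)_n/\sqrt{n+1}$. Therefore
$J_g\,ga^*(f)\Psi=g^2FJ_g\Psi$ and $J_g\,ga(f)\Psi=AJ_g\Psi$.
\end{proof}

\section{Initial Step}\label{sec:init}

The parameter $\lambda=g^2$ will range over the open sector
\[
\Sigma:=\{\lambda\in\C:\ 0<|\lambda|<1,\ |\arg\lambda|<2\delta_0\}.
\]
In this section and the next, all limits refer to $\lambda\to0$ in $\Sigma$, and
$o(1)$ denotes a function of $\lambda$ alone which tends to zero. We compare
$K_\lambda-\lambda\zeta$ with
\[
\Lambda:=H_f+L,\qquad L:=H_\at+\lambda(Z-\zeta P).
\]

\begin{theorem}[Second Order Approximation]\label{thm:init}
There is a matrix valued $T\in\cD_1$, analytic in $\lambda\in\Sigma$, such that
$T\to1$ in $\cD_1$ and such that
\[
Rv:=(K_\lambda-\lambda\zeta)(Tv)-\Lambda v
\]
satisfies, for $j=0,1$ and all $v\in\cD_j$,
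\begin{equation}\label{eq:R}
\|Rv\|_j\le\Big(\frac1{5c}+o(1)\Big)\|H_fv\|_j
+o(1)\big(\|\overline Pv\|_j+|\lambda|\,\|v\|_j\big).
\end{equation}
\end{theorem}

Before proving the theorem we show that $\Lambda$ controls the right hand side
of \eqref{eq:R} when $v=Qv$. The restriction to a cone enters through the
inequality
\begin{equation}\label{eq:sector}
|r+z|\ge(r+|z|)\cos\delta_0,\qquad r\ge0,\quad|\arg z|\le2\delta_0,
\end{equation}
which follows by taking the real part of $e^{-i(\arg z)/2}(r+z)$.

\begin{lemma}\label{lem:free}
Let $\lambda\in\Sigma$ and $j\in\{0,1\}$. The kernel of $\Lambda$ in $\cD_j$ is
$\C\varphi$. The map $\Lambda:Q\cD_j\to Q\cA_j$ has a bounded inverse, which is
analytic in $\lambda$, and
\begin{equation}\label{eq:free}
\|H_fu\|_j+\|\overline Pu\|_j+|\lambda|\,\|u\|_j\le c\,\|\Lambda u\|_j,
\qquad u\in Q\cD_j .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $L$ is normal, commutes with $P$ and $Q$, and annihilates $\varphi$.
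Its eigenvalues $z$ on $\ran Q$ satisfy $|\arg z|<2\delta_0$ and
$|z|\ge\gamma|\lambda|$. Those on $\ran\overline P$ satisfy $z\ge\gamma$. Let
$r\geq0$ and $x\in\ran Q$. By \eqref{eq:sector}, each of $r|x|$,
$|\overline Px|$ and $|\lambda||x|$ is at most $\frac c3|(r+L)x|$. We apply this
pointwise with $r=\sum_i\omega(k_i)$. It gives \eqref{eq:free}, and shows that
multiplication by $(r+L)^{-1}$ is a bounded inverse. The inverse is analytic
since $\Lambda$ is affine in $\lambda$. Finally, for scalar $s$ we have
$\Lambda(s\varphi)=(H_fs)\varphi$, which vanishes only if $s$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:init}]
We use the first order correction of Rayleigh--Schr\"odinger perturbation
theory, with the denominator shifted by $\lambda$. Let $b$ be the matrix valued
sequence whose only nonzero component is
\[
b_1(k):=-\big(H_\at+\omega(k)+\lambda\big)^{-1}f(k)P .
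\]
By \eqref{eq:sector}, the map $H_\at+H_f+\lambda:\cD_1\to\cA_1$ has a bounded
inverse, so $b\in\cD_1$ is analytic in $\lambda$. Moreover,
$|b_1|\le cp/(\omega+|\lambda|)$. By \eqref{eq:weights}, both $\|H_fb\|_1$ and the
constant matrix $Ab=\int f^*b_1\,dk$ are bounded on $\Sigma$, and dominated
convergence gives
\[
\|\lambda b\|_1\le c\int\frac{|\lambda|}{\omega+|\lambda|}\,p\,h_1\,dk\to0,
\qquad P(Ab)\to Z .
\]
With $H_\at^{-1}$ the inverse on $\ran\overline P$, define
\[
B:=b-H_\at^{-1}\overline P(Ab),\qquad T:=1+\lambda B .
\]
Then $T$ is analytic and $T\to1$ in $\cD_1$. Apply $K_0=H_\at+H_f+A$ to the
matrix valued sequence $B$. Since $H_f$ and $A$ annihilate constants,
\[
K_0B=Z-FP+Y,\qquad Y:=P(Ab)-Z-\lambda b,\qquad\|Y\|_1\to0 .
\]
By the Leibniz rule,
$K_0(Bv)=(K_0B)v+BH_fv+\int f(k)^*B\,\partial_kv\,dk$. Inserting this into the
definition of $R$, we find
\begin{align*}
Rv&=Av+\lambda BH_fv+\int f(k)^*\lambda B\,\partial_kv\,dk\\
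&\quad+\lambda(F-\zeta)\overline Pv+\lambda\big(Y+(F-\zeta)\lambda B\big)v .
\end{align*}
Now \eqref{eq:R} follows from \eqref{eq:A}, because $\|\lambda B\|_1$ and
$\|Y\|_1$ tend to zero.
\end{proof}

\section{Fixed Point Step}\label{sec:fix}

We now solve the eigenvalue problem for $K_\lambda:\cD_0\to\cA_0$.

\begin{theorem}[Eigenvalue Problem in the Banach Space]\label{thm:fix}
There is a $\lambda_0>0$ and there are analytic functions
$\lambda\mapsto E(\lambda)\in\C$ and $\lambda\mapsto\ell_\lambda\in\cA_0^*$ on
$\Sigma\cap D_{\lambda_0}$ with the following properties.
\begin{itemize}
\item[(a)] $E(\lambda)=\lambda\zeta+o(|\lambda|)$.
\item[(b)] The kernel of $K_\lambda-E(\lambda)$ in $\cD_0$ is one dimensional.
\item[(c)] $\ell_\lambda\circ(K_\lambda-E(\lambda))=0$ on $\cD_0$ and
$\|\ell_\lambda\|\le3$. For constants $x\in\C^N$ we have
$\ell_\lambda(x)\to\inn{\varphi,x}$.
\item[(d)] If $\lambda>0$ and $t>0$, then
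$\|(K_\lambda-E(\lambda)+t)v\|_0\ge\frac t8\|v\|_0$ for all $v\in\cD_0$.
\end{itemize}
\end{theorem}

All unknowns will be encoded in one vector valued sequence $w\in\cA_j$. Put
\[
\nu(w):=\inn{\varphi,w_0},\qquad\sigma_w:=\varphi^*w,\qquad
u_w:=\Lambda^{-1}Qw ,
\]
so that $w=\sigma_w\varphi+\Lambda u_w$. Let $\theta_w$ be the scalar sequence
with vanishing constant term and $H_f\theta_w=\sigma_w-\nu(w)$, and put
\[
M_w:=A\theta_w,\qquad\eta_w:=T(\varphi+u_w).
\]
The sequences $\sigma_w$, $u_w$, $\theta_w$ and $M_w$ are linear in $w$. By
\eqref{eq:A}, \eqref{eq:R} and \eqref{eq:free},
\begin{equation}\label{eq:lin}
\begin{aligned}
\|\sigma_w\|_j&\le\|w\|_j,&\qquad
\|H_fu_w\|_j+|\lambda|\,\|u_w\|_j&\le c\,\|w\|_j,\\
\|M_w\|_j&\le\tfrac15\|w\|_j,&
\|Ru_w\|_j&\le\big(\tfrac15+o(1)\big)\|w\|_j .
\end{aligned}
\end{equation}
Hence
\[
\Phi(w):=-R(\varphi+u_w)-\sigma_w(\eta_w-\varphi)-M_w\eta_w
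\]
defines a continuous quadratic polynomial $\Phi:\cA_j\to\cA_j$. Its coefficients
are analytic in $\lambda$, by Theorem~\ref{thm:init} and Lemma~\ref{lem:free}.
We shall see that $w=\Phi(w)$ is the eigenvalue equation for
$e^{\theta_w}\eta_w$. Let
\[
\mathcal B:=\{w\in\cA_1:\|w\|_1\le\rho\},\qquad\rho:=2\|R\varphi\|_1 .
\]
Since $H_f\varphi=0$ and $\overline P\varphi=0$, the bound \eqref{eq:R} gives
$\rho=o(|\lambda|)$. By \eqref{eq:lin} it follows that, uniformly for
$w\in\mathcal B$,
\begin{equation}\label{eq:small}
u_w\to0\ \text{ in }\cD_1,\qquad\eta_w\to\varphi\ \text{ in }\cD_1,\qquad
\theta_w\to0\ \text{ in }\cD_0 .
\end{equation}
The last statement uses Lemma~\ref{lem:alg}(c), and it is the only reason for
working with two weights.

\begin{lemma}[Contraction Estimate]\label{lem:contr}
If $\lambda\in\Sigma$ is sufficiently small, then
$\|\Phi'(w)y\|_j\le\frac12\|y\|_j$ for all $w\in\mathcal B$, $j\in\{0,1\}$ and
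$y\in\cA_j$.
\end{lemma}

\begin{proof}
The derivative is given by
\begin{equation}\label{eq:der}
-\Phi'(w)y=Ru_y+M_y\eta_w+\sigma_y(\eta_w-\varphi)+(\sigma_w+M_w)Tu_y .
\end{equation}
By \eqref{eq:lin}, the last term has norm at most
$2c\rho|\lambda|^{-1}\|T\|_1\|y\|_j=o(1)\|y\|_j$. Together with
\eqref{eq:small} this gives
\begin{equation}\label{eq:der2}
\|\Phi'(w)y\|_j\le\|Ru_y\|_j+\|M_y\|_j+o(1)\|y\|_j .
\end{equation}
By \eqref{eq:lin}, the right hand side is at most $(\frac25+o(1))\|y\|_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fix}]
\emph{Step 1: The fixed point.} We have $\|\Phi(0)\|_1=\rho/2$. By
Lemma~\ref{lem:contr} with $j=1$, for small $\lambda$ the map $\Phi$ is therefore
a contraction of $\mathcal B$ into itself. From now on $w$ denotes its fixed
point. The iterates $\Phi^n(0)$ are analytic in $\lambda$ and
$\|w-\Phi^n(0)\|_1\le2^{-n}\rho$, so $w\in\cA_1$ is analytic in $\lambda$. Hence
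\[
E=E(\lambda):=\lambda\zeta-\nu(w)
\]
is analytic, and (a) holds because $|\nu(w)|\le\rho$. Define the matrix valued
sequences
\[
V:=T(1+u_w\varphi^*),\qquad U:=e^{\theta_w}V .
\]
By \eqref{eq:small} we can choose $\lambda_0$ so small that $V$ and
$e^{\pm\theta_w}$ are within distance $1/4$ of $1$ in the Banach algebra $\cD_0$.
In particular, multiplication by $U$ is a bijection of $\cD_0$.

\emph{Step 2: Factorization.} We claim that
\begin{equation}\label{eq:fact}
e^{-\theta_w}(K_\lambda-E)(Uv)=\big(1-\Phi'(w)\big)\Lambda v,\qquad v\in\cD_0 .
\end{equation}
Since $H_f\theta_w-E=\sigma_w-\lambda\zeta$, formula \eqref{eq:exp} and the
definition of $R$ give
\begin{equation}\label{eq:conj}
e^{-\theta_w}(K_\lambda-E)(e^{\theta_w}Tv)=\Lambda v+Rv+(\sigma_w+M_w)Tv,
\qquad v\in\cD_0 .
\end{equation}
For $v=\varphi+u_w$ the right hand side equals $w-\Phi(w)=0$. Thus
$U\varphi=e^{\theta_w}\eta_w$ lies in the kernel of $K_\lambda-E$.

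Now write a general $v\in\cD_0$ as $v=s\varphi+u$, with $s$ scalar and $u=Qv$,
and put $y:=\Lambda v$. Then $\sigma_y=H_fs$, $M_y=As$ and $u_y=u$. Moreover,
$Uv=sU\varphi+e^{\theta_w}Tu$. We apply \eqref{eq:leib} to the first summand and
\eqref{eq:conj} to the second, and obtain
\[
e^{-\theta_w}(K_\lambda-E)(Uv)
=(\sigma_y+M_y)\eta_w+\Lambda u_y+Ru_y+(\sigma_w+M_w)Tu_y .
\]
By \eqref{eq:der} and $y=\sigma_y\varphi+\Lambda u_y$, this equals
$y-\Phi'(w)y$, which proves \eqref{eq:fact}.

\emph{Step 3: Proof of (b), (c) and (d).} By Lemma~\ref{lem:contr} with $j=0$,
the operator $1-\Phi'(w)$ has an inverse on $\cA_0$ of norm at most $2$. Since
$\ker\Lambda=\C\varphi$, assertion (b) follows from \eqref{eq:fact}.

For (c), define
\[
\ell_\lambda(y):=\nu\Big(\big(1-\Phi'(w)\big)^{-1}e^{-\theta_w}y\Big),
\qquad y\in\cA_0 .
\]
This functional is analytic in $\lambda$ and has norm at most $5/2$. It
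annihilates the range of $K_\lambda-E$, by \eqref{eq:fact} and
$\nu\circ\Lambda=0$. If $x$ is constant, then $M_x=0$ and $H_fu_x=0$. Hence
$\|Ru_x\|_0\to0$ by \eqref{eq:R} and \eqref{eq:free}, and so $\Phi'(w)x\to0$ by
\eqref{eq:der2}. It follows that $(1-\Phi'(w))^{-1}x\to x$. As
$e^{-\theta_w}\to1$, we conclude that
$\ell_\lambda(x)\to\nu(x)=\inn{\varphi,x}$.

For (d), note that $L\ge0$ if $\lambda>0$. Thus $\|\Lambda v\|_0$ and $t\|v\|_0$
are both at most $\|(\Lambda+t)v\|_0$. By \eqref{eq:fact},
\[
e^{-\theta_w}(K_\lambda-E+t)(Uv)=(\Lambda+t)v-\Phi'(w)\Lambda v+t(V-1)v .
\]
The right hand side has norm at least
$(1-\frac12-\frac14)\|(\Lambda+t)v\|_0\ge\frac t4\|v\|_0$. This implies (d),
since $\|e^{-\theta_w}\|_0\|U\|_0\le(5/4)^3<2$ and $U$ maps $\cD_0$ onto itself.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $g_0\in(0,1)$ with $g_0^2\le\lambda_0$. The set
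$S_{\delta_0}\cap D_{g_0}$ is invariant under complex conjugation. Its interior
consists of its nonzero points, and for these $g^2\in\Sigma\cap D_{\lambda_0}$.
By Proposition~\ref{prop:J} and Theorem~\ref{thm:fix},
$\ell_{g^2}\circ J_g$ is then a bounded functional on $\HH$ which is analytic in
$g$. We define vectors $\psi_g$ by
\[
\inn{\psi_{\bar g},\Psi}=\ell_{g^2}(J_g\Psi),\qquad\Psi\in\HH .
\]
The two complex conjugations cancel, so $g\mapsto\psi_g$ is analytic. Put
$E_g:=E(g^2)$, $E_0:=0$ and $\psi_0:=\varphi\otimes\Omega$. Then (i) is
Theorem~\ref{thm:fix}(a).

As $g\to0$, the operator $J_g$ converges in norm to $J_0:\Psi\mapsto\Psi_0$,
whose range is $\C^N$. Hence Theorem~\ref{thm:fix}(c) shows that
$\psi_g\to\psi_0$ in norm. Decreasing $g_0$, we obtain
$\inn{\psi_{\bar g},\psi_g}\ne0$, and (ii) follows. For $g=0$ the remaining
assertions are obvious, so let $g\neq0$.

By \eqref{eq:inter} and Theorem~\ref{thm:fix}(c),
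\begin{equation}\label{eq:left}
\inn{\psi_{\bar g},(H_g-E_g)\Psi}=0,\qquad\Psi\in D(H_f).
\end{equation}
Replace $g$ by $\bar g$ and use $H_{\bar g}^*=H_g$. This shows that
$\psi_g\in D(H_f)$ and $H_g\psi_g=\overline{E_{\bar g}}\,\psi_g$. Taking
$\Psi=\psi_g$ in \eqref{eq:left}, we find $\overline{E_{\bar g}}=E_g$. Thus
$H_g\psi_g=E_g\psi_g$, and $E_g$ is real for real $g$. Together with
\eqref{eq:left} this gives $\Pi_gH_g\subset H_g\Pi_g=E_g\Pi_g$.

The injective map $J_g$ sends $\ker(H_g-E_g)$ into $\ker(K_{g^2}-E_g)$. By
Theorem~\ref{thm:fix}(b), the former space is $\C\psi_g$. By \eqref{eq:left} and
$\inn{\psi_{\bar g},\psi_g}\ne0$, the vector $\psi_g$ is not in the range of
$H_g-E_g$. This proves (iii).

For (iv) we pass from the Banach space to the Hilbert space by taking powers, in
the spirit of \cite{Lax54}. Let $g$ be real, and suppose that $E_g-t$ belongs to
$\sigma(H_g)$ for some $t>0$. The self adjoint operator $X:=H_g-E_g+t$ then has
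a nonzero vector $\Psi$ in its spectral subspace for $[-t/16,t/16]$. All vectors
$X^n\Psi$ lie in $D(H_f)$. Applying \eqref{eq:inter} and
Theorem~\ref{thm:fix}(d) $n$ times, we get
\[
\|J_g\Psi\|_0\le(8/t)^n\,\|J_gX^n\Psi\|_0\le2^{-n}\|J_g\|\,\|\Psi\|
\]
for every $n$. Hence $J_g\Psi=0$, which contradicts the injectivity of $J_g$.
Therefore $E_g=\inf\sigma(H_g)$.
\end{proof}

\appendix

\section{Field Operators and Elementary Estimates}\label{sec:app}

A vector $\Psi\in\HH$ is a sequence of symmetric $\C^N$ valued functions with
$\sum_n\|\Psi_n\|_{L^2}^2<\infty$. The operator $H_f$ multiplies $\Psi_n$ by
$\sum_i\omega(k_i)$ and has its maximal domain. For $\Psi\in D(H_f)$,
\begin{equation}\label{eq:field}
\begin{aligned}
(a^*(f)\Psi)_n&=\sqrt n\,\Sym(f\otimes\Psi_{n-1}),\\
(a(f)\Psi)_n&=\sqrt{n+1}\int f(k)^*\,\Psi_{n+1}(k,\cdot\,)\,dk .
\end{aligned}
\end{equation}

\begin{lemma}
If \eqref{eq:ir} holds, then $H_{\bar g}^*=H_g$ for all $g\in\C$.
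\end{lemma}

\begin{proof}
For scalar $f$, the Cauchy--Schwarz inequality and the canonical commutation
relations give the standard relations
\begin{align*}
\|a(f)\Psi\|&\le\|\omega^{-1/2}f\|_{L^2}\|H_f^{1/2}\Psi\|,\\
\|a^*(f)\Psi\|^2&=\|a(f)\Psi\|^2+\|f\|_{L^2}^2\|\Psi\|^2 .
\end{align*}
Applied to the matrix entries of $f$, they show that the symmetric operator
$W:=a^*(f)+a(f)$ is bounded relative to $H_f^{1/2}$. Hence
$\|gW(H_0+t)^{-1}\|<1$ for large real $t$, and both $H_g+t$ and $H_{\bar g}+t$
map $D(H_f)$ onto $\HH$. Thus $H_{\bar g}^*+t$ is an injective extension of the
surjective operator $H_g+t$, so the two coincide.
\end{proof}

\end{document}
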